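\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{exam}[theorem]{Example}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\frakI}{\mathfrak{I}}

\begin{document}

\title[Operator linearity of Volterra equations]{A direct proof of the operator linearity of separable Volterra equations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Guo, Gustavson and Li proved that a polynomial integral equation with Volterra kernels $k_\omega(x)h_\omega(t)$, where no $k_\omega$ has a zero, can be rewritten as a sum of iterated integrals with an unknown function at every level of integration. Their proof passes through the construction of free matching twisted Rota-Baxter algebras. This note derives the whole statement from the Leibniz rule, by one induction on the number of integral signs. It uses no shuffle product, no free Rota-Baxter algebra and no rewriting of trees.
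\end{abstract}

\subjclass[2020]{45D05, 45P05, 17B38, 12H05}

\keywords{Volterra equation, separable kernel, iterated integral, operator linearity, Leibniz rule}

\maketitle

\tableofcontents

\section{Introduction}

This note gives a short and self-contained proof of the operator linearity theorem of Guo, Gustavson and Li~\cite[Theorem~4.6]{GGL}. The theorem says that a separable Volterra equation can be brought to a form in which
\begin{enumerate}
\item integrals are nested but never multiplied together;
\item each integrand has an unknown function as a factor, outside the integrals nested in it.
\end{enumerate}
We obtain both properties from a single identity, the integrated Leibniz rule.

\subsection{Background on products of integrals}

\subsubsection{Analytic aspect}
A product of two iterated integrals is a sum of iterated integrals indexed by shuffles, as is known from the work of Ree~\cite{Ree} and Chen~\cite{Ch}. Repeated use of this formula reduces an integral indexed by a rooted tree to iterated integrals; see Gubinelli~\cite{Gu} and Clavier~\cite[Proposition~4.4]{Cl}. This accounts for property~(1) when the kernels depend only on the variable of integration.

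\subsubsection{Algebraic aspect}
Rosenkranz, Regensburger, Tec and Buchberger~\cite{RRTB} represented integro-differential polynomials by nested integrals. For families of separable kernels, two earlier arguments are closest to ours.

The original proof~\cite{GGL} shows that the Volterra operators satisfy a matching twisted Rota-Baxter identity, removes the twist by conjugation, and proves that conjugation carries free objects to free objects. It then invokes the construction of free relative matching Rota-Baxter algebras by Gao, Guo and Zhang~\cite{GGZ}. That construction requires defining operators on a shuffle algebra, checking their identities and verifying a universal property. Properties~(1) and~(2) are read off from the resulting tensor space.

Gustavson and Rosen~\cite{GR} gave a constructive proof of property~(1). Their algorithm applies the twisted identity to two branches at a highest branching point of a decorated tree. Termination is proved by a case analysis which tracks the number of terminal branches and their total length. The algorithm does not address property~(2).

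\subsection{The method and the layout}
The shuffle and tree reductions work from the inside out. They first reduce the factors of a product, and so must then multiply two iterated integrals, which takes a recursion of its own. We work from the outside in. We differentiate the whole product, with its factors unreduced, and integrate it back. Each resulting integrand has one integral sign fewer, so one induction is enough, and no formula for the product of two iterated integrals is needed. It remains only to integrate an expression that already has the required form, which takes one integration by parts per term.

The ingredients are not new. Lemma~\ref{lem:leibniz} is classical; its iteration is the commutative Bohnenblust-Spitzer formula of weight zero (see~\cite{EMP}). Eq.~\eqref{eq:parts} is the rule used in~\cite{GGZ,GGL} to define the operators on the free object. Dividing an operator by $k_\omega$ is a one-sided variant of the conjugation in~\cite[Proposition~2.7]{GGL}. Our contribution is the arrangement, which proves the theorem without the free object. We neither use nor reprove the description of that object.

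Section~\ref{sec:setup} gives the definitions and the one identity that we need. Section~\ref{sec:lin} proves the theorem (Theorem~\ref{thm:main}) and closes with complements and examples, on which the proof does not depend.

\smallskip

\noindent
{\bf Notations.} We fix an open interval $I\subseteq\RR$, a point $a\in I$, a nonempty index set $\Omega$ and a set $Y$ of unknown functions. Both sets may be infinite. We write $A:=C(I)$, and $A[Y]^+$ for the ideal of the polynomial algebra $A[Y]$ generated by $Y$. Thus $A[Y]=A\oplus A[Y]^+$.

\section{Volterra operators and integral polynomials}
\label{sec:setup}

In this section we record the Leibniz rule in integral form and recall the terms in which the theorem is stated.

For each $\omega\in\Omega$, let $K_\omega(x,t)=k_\omega(x)h_\omega(t)$ be a {\bf separable kernel}, with $k_\omega,h_\omega\in A$. Define linear operators on $A$ by
\[
P_\omega(g)(x):=\int_a^x K_\omega(x,t)g(t)\,dt,\qquad
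Q_\omega(g)(x):=\int_a^x h_\omega(t)g(t)\,dt.
\]
Then $P_\omega(g)=k_\omega Q_\omega(g)$.

\begin{lemma}\label{lem:leibniz}
For $r\geq1$, $\omega_1,\dots,\omega_r\in\Omega$ and $g_1,\dots,g_r\in A$, we have
\begin{equation}\label{eq:leibniz}
\prod_{i=1}^r Q_{\omega_i}(g_i)=\sum_{i=1}^r Q_{\omega_i}\Big(g_i\prod_{j\neq i}Q_{\omega_j}(g_j)\Big).
\end{equation}
\end{lemma}

\begin{proof}
Both sides vanish at $a$. Since $Q_\omega(g)'=h_\omega g$, they have the same derivative by the Leibniz rule.
\end{proof}

The following notions are those of~\cite[Section~3]{GGL}.

\begin{defn}\label{de:poly}
\begin{enumerate}
\item An {\bf integral polynomial} is a formal expression built from elements of $A[Y]$ by finitely many sums, products and applications of operator symbols $\Pi_\omega$, $\omega\in\Omega$. Subject to the laws of a commutative algebra, the $\RR$-linearity of $\Pi_\omega$ and the rule $\Pi_\omega|_A=P_\omega$, these expressions form the algebra $\frakI(\Omega,A[Y])$. An {\bf integral equation} is an equation $\phi=0$ with $\phi$ in this algebra.
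\item The {\bf value} of $\phi$ at a map $f:Y\to A$ is the element of $A$ obtained by substituting $f(y)$ for each $y\in Y$ and $P_\omega$ for each $\Pi_\omega$. Two integral polynomials, or their equations, are {\bf equivalent} if the polynomials have the same value at every $f$.
\end{enumerate}
\end{defn}

\noindent
{\bf Convention.} We read an expression as the map $A^Y\to A$ given by its values, so that equivalence becomes equality and $\Pi_\omega$ becomes $P_\omega$. Such maps are added and multiplied pointwise, and $P_\omega$ and $Q_\omega$ act on them by composition. Eq.~\eqref{eq:leibniz} holds for these maps, since it holds at each $f$.

\begin{defn}\label{de:chain}
A {\bf $P$-chain} of {\bf length} $n\geq0$ with {\bf head} $u_0$ is an expression
\[
u_0P_{\omega_1}\Big(u_1P_{\omega_2}\big(u_2\cdots P_{\omega_n}(u_n)\cdots\big)\Big),
\]
where $u_0\in A[Y]$ and $u_1,\dots,u_n\in A[Y]^+$. For $n=0$ it is $u_0$. A {\bf $Q$-chain} is defined in the same way, with $Q$ in place of $P$.
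\end{defn}

In the language of~\cite{GGL}, a sum of $P$-chains is an {\bf operator linear} polynomial in which every one of the iterated operators acts on variable functions. These are properties~(1) and~(2) of the introduction.

\section{Operator linearity and its scope}
\label{sec:lin}

We first prove the theorem. We then discuss what else the proof gives, and end with two examples.

\subsection{Reduction to iterated integrals}

\begin{theorem}[{\cite[Theorem~4.6]{GGL}}]\label{thm:main}
Suppose that no $k_\omega$ has a zero in $I$. Then every element of $\frakI(\Omega,A[Y])$ is equivalent to a finite sum of $P$-chains.
\end{theorem}

\begin{proof}
Let $L$ be the set of finite sums of $Q$-chains. It contains $A[Y]$ and is closed under multiplication by $A[Y]$. Every $Q$-chain equals a $P$-chain: write $Q_{\omega_i}=k_{\omega_i}^{-1}P_{\omega_i}$ and absorb $k_{\omega_i}^{-1}\in A$ into $u_{i-1}$. So it suffices to show that every integral polynomial lies in $L$.

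\smallskip
\noindent
{\bf Step 1: $Q_\alpha(L)\subseteq L$ for all $\alpha\in\Omega$.}
Let $w$ be a $Q$-chain. By linearity we may assume that its head $u_0$ is in $A[Y]^+$ or in $A$. In the first case $Q_\alpha(w)$ is a $Q$-chain with head $1$. In the second case put $b:=Q_\alpha(u_0)\in A$. If $w$ has length $0$, then $Q_\alpha(w)=b\in L$. Otherwise $w=u_0Q_\beta(v)$ for a $Q$-chain $v$ with head in $A[Y]^+$, and Eq.~\eqref{eq:leibniz} with $r=2$ gives
\begin{equation}\label{eq:parts}
Q_\alpha(w)=b\,Q_\beta(v)-Q_\beta(bv).
\end{equation}
Both terms are $Q$-chains, because the heads of $v$ and $bv$ are in $A[Y]^+$.

\smallskip
\noindent
{\bf Step 2: the induction.}
Define a {\bf monomial} recursively as an expression
\[
m=u\,Q_{\omega_1}(m_1)\cdots Q_{\omega_r}(m_r),
\]
where $u\in A[Y]$, $r\geq0$ and the $m_i$ are monomials. A product of monomials is a monomial, and so is $P_\omega(m)=k_\omega Q_\omega(m)$. Hence every integral polynomial is a finite sum of monomials.

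We prove $m\in L$ by induction on the total number $N$ of symbols $Q$ written in $m$. If $N=0$, then $m=u\in L$. If $N\geq1$, then $r\geq1$ and Eq.~\eqref{eq:leibniz} gives
\[
m=u\sum_{i=1}^r Q_{\omega_i}\Big(m_i\prod_{j\neq i}Q_{\omega_j}(m_j)\Big).
\]
Each expression in large parentheses is a monomial with $N-1$ symbols $Q$, so it lies in $L$. By Step~1, $m\in L$.
\end{proof}

\subsection{Complements and examples}

\begin{remark}\label{rk:scope}
\begin{enumerate}
\item The proof is an explicit recursion. Step~1 raises the length of a chain by at most one, so a monomial with $N$ integral signs becomes a sum of chains of length at most $N$.
\item The hypothesis on $k_\omega$ is used only to turn $Q$-chains into $P$-chains. For arbitrary continuous $k_\omega$, every integral polynomial is still a sum of $Q$-chains. Example~\ref{ex:zero} shows that it need not be a sum of $P$-chains.
\end{enumerate}
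\end{remark}

The proof in~\cite{GGL} gives slightly more than its statement: the reduction is a formal consequence of the twisted Rota-Baxter identity. Ours does too. Under the hypothesis of Theorem~\ref{thm:main}, put $\tau_\omega:=k_\omega/k_\omega(a)$. Let $I_{\rm TRB}$ be the smallest ideal of $\frakI(\Omega,A[Y])$ that is stable under all $\Pi_\omega$ and contains
\begin{equation}\label{eq:trb}
\Pi_\alpha(u)\Pi_\beta(v)-\tau_\alpha\Pi_\beta\big(\tau_\alpha^{-1}\Pi_\alpha(u)v\big)-\tau_\beta\Pi_\alpha\big(\tau_\beta^{-1}u\Pi_\beta(v)\big)
\end{equation}
for all integral polynomials $u,v$ and all $\alpha,\beta\in\Omega$.

\begin{prop}
Every element of $\frakI(\Omega,A[Y])$ is congruent modulo $I_{\rm TRB}$ to a finite sum of chains in the operators $\Pi_\omega$.
\end{prop}

\begin{proof}
Work in the quotient by $I_{\rm TRB}$, with $Q_\omega:=k_\omega^{-1}\Pi_\omega$. These operators are linear and preserve the image of $A$. So the proof of Theorem~\ref{thm:main} applies unchanged once Eq.~\eqref{eq:leibniz} is known in the quotient.

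The case $r=1$ is trivial, and the case $r=2$ is the relation~\eqref{eq:trb} divided by $k_\alpha k_\beta$. Assume the identity for $r$ factors. Put $G_i:=Q_{\omega_i}(g_i)$ for $i\leq r+1$, and $f_i:=g_i\prod_{j\leq r,\,j\neq i}G_j$ for $i\leq r$. The case of two factors gives
\begin{align*}
G_1\cdots G_{r+1}&=\sum_{i=1}^rQ_{\omega_i}(f_i)\,G_{r+1}\\
&=\sum_{i=1}^rQ_{\omega_i}(f_iG_{r+1})+Q_{\omega_{r+1}}\Big(g_{r+1}\sum_{i=1}^rQ_{\omega_i}(f_i)\Big).
\end{align*}
The last inner sum is $G_1\cdots G_r$, so this is the identity for $r+1$ factors.
\end{proof}

The first example runs through both steps of the proof.

\begin{exam}
Take $I=\RR$, $a=0$ and the single kernel $K(x,t)=e^{-x}e^t$, and consider $\phi=P\big(P(y)P(z)\big)$. By Eq.~\eqref{eq:leibniz},
\[
\phi=e^{-x}Q\big(e^{-2x}Q(v)\big),\qquad v:=yQ(z)+zQ(y).
\]
The product of integrals is gone, but no unknown function stands between the two outer integrals. Eq.~\eqref{eq:parts} with $b=Q(e^{-2x})=1-e^{-x}$ gives $\phi=e^{-x}Q(e^{-x}v)-e^{-2x}Q(v)$. Returning to $P$, we obtain four $P$-chains:
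\[
\phi=P\big(yP(z)\big)+P\big(zP(y)\big)-e^{-x}P\big(e^xyP(z)\big)-e^{-x}P\big(e^xzP(y)\big).
\]
\end{exam}

The second shows that the hypothesis of Theorem~\ref{thm:main} cannot be dropped.

\begin{exam}\label{ex:zero}
Take $I=\RR$, $a=0$, $Y=\{y,z\}$ and the single kernel $K(x,t)=x$. Suppose that $P(y)P(z)$ is equivalent to a finite sum of $P$-chains. Expand the factors of these chains in powers of $y$ and $z$, replace $(y,z)$ by $(\lambda y,\mu z)$ with $\lambda,\mu\in\RR$, and compare the coefficients of $\lambda\mu$. We may then assume that $y$ and $z$ each occur exactly once in every chain.

For $0<\varepsilon<1$, substitute for $y$ and $z$ nonnegative continuous functions of integral $1$ with disjoint supports in $(0,\varepsilon)$, and evaluate at $x=1$. Chains with an unknown in the head vanish, and so do those of the form $c_0P(c_1yz)$ with $c_0,c_1\in A$. Up to exchanging $y$ and $z$, every other chain is $c_0P\big(c_1yP(c_2z)\big)$ with $c_0,c_1,c_2\in A$. Its value is
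\[
c_0(1)\int_0^\varepsilon c_1(t)\,y(t)\,t\int_0^t c_2(s)z(s)\,ds\,dt=O(\varepsilon).
\]
But $P(y)P(z)$ has value $1$, a contradiction for small $\varepsilon$.
\end{exam}

\begin{thebibliography}{99}

\bibitem{Ch} K.-T. Chen, Iterated path integrals, \emph{Bull. Amer. Math. Soc.} {\bf 83} (1977), 831--879.

\bibitem{Cl} P.~J. Clavier, Double shuffle relations for arborified zeta values, arXiv:1812.00777.

\bibitem{EMP} K. Ebrahimi-Fard, D. Manchon and F. Patras, A noncommutative Bohnenblust-Spitzer identity for Rota-Baxter algebras solves Bogoliubov's recursion, arXiv:0705.1265.

\bibitem{GGZ} X. Gao, L. Guo and Y. Zhang, Commutative matching Rota-Baxter operators, shuffle products with decorations and matching Zinbiel algebras, arXiv:2007.12095.

\bibitem{Gu} M. Gubinelli, Abstract integration, combinatorics of trees and differential equations, arXiv:0809.1821.

\bibitem{GGL} L. Guo, R. Gustavson and Y. Li, An algebraic study of Volterra integral equations and their operator linearity, arXiv:2008.06756.

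\bibitem{GR} R. Gustavson and S. Rosen, A reduction algorithm for Volterra integral equations, arXiv:2301.08308.

\bibitem{Ree} R. Ree, Lie elements and an algebra associated with shuffles, \emph{Ann. of Math.} {\bf 68} (1958), 210--220.

\bibitem{RRTB} M. Rosenkranz, G. Regensburger, L. Tec and B. Buchberger, Symbolic analysis for boundary problems: from rewriting to parametrized Gr\"obner bases, arXiv:1210.2950.

\end{thebibliography}

\end{document}
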